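# Counting and locating all periodic orbits by a weighted Topological Degree

Claude

*Autonomous unpublished manuscript*

## Abstract

Polymilis, Servizi, Skokos, Turchetti and Vrahatis used the topological degree to find many, but not all, periodic orbits of the standard map and of the beam–beam map, up to period 40. We give a degree method that provably misses no orbit, for any period $p$ and any non-trivial parameter. It rests on a weighted degree integral in complex space. This integral shows that the periodic points of both maps are isolated and that at most $C^p$ of them have period $p$, elliptic and degenerate points included. For the beam–beam map we count the orbits in a bounded region. A bisection method encloses all these points in sets of diameter at most $\epsilon$ and computes the degree of each set exactly, in $C^p(\log 1/\epsilon)^{O(1)}$ bit operations. For all but countably many parameters it separates and certifies every orbit. For almost every standard map this exact enumeration takes $e^{O(p\log p)}$ operations. The same integral method shows that the points of any given period of a transcendental Hénon map form a discrete set, which Arosio, Benini, Fornæss and Peters left open.

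## 1. The weighted topological degree and its estimation

We study the solutions of a system

$$G(x)=0,\qquad G=(G_1,\dots,G_n):\mathbb C^n\to\mathbb C^n\ \text{entire}. \tag{1}$$

In the applications $n$ is the period, so the dependence of all bounds on $n$ matters. We write $|x|$ for the Euclidean norm, $\|x\|$ for the maximum norm, and $\langle z\rangle=1+|z|$ for $z\in\mathbb C$. The letter $C$ denotes constants that may change from line to line but never depend on the dimension or the period.

The topological degree (TD) of a real system counts its roots with signs. The Kronecker–Picard integral used in [1] removes the signs, but it requires simple roots and a boundary free of roots. For a holomorphic system the local TD of an isolated root is positive and equals its multiplicity. Even so, the growth of $G$ does not bound the number of roots in a ball [2]. It bounds only a coarse count that ignores small oscillations [3]. Khovanskii's theorem [4] applies to the real equations of Section 3, but it gives $2^{O(n^2)}$ and counts non-degenerate roots.

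We remove the boundary altogether by inserting a decaying weight into Heinz's volume form of the degree integral [5]. Put $T=\{x:\|G(x)\|\le3\}$. We call an entire function $\Psi$ a *weight* for $G$ if

$$W(x)=|\Psi(x)|^2(1+|x|^2)\longrightarrow0\qquad\text{as }x\to\infty\text{ in }T.$$

We then define

$$\mathcal K=\pi^{-n}\int_T W\,|\det DG|^2\,dV,\qquad Z=\{x: G(x)=0,\ |\Psi(x)|\ge\tfrac12\}. \tag{2}$$

**Proposition.** *Let $\Psi$ be a weight for $G$.*

*(a) If $\|G(x)\|<3$ and $\Psi(x)\ne0$, then $x$ is isolated in its fibre of $G$.*

*(b) The total multiplicity of the roots in $Z$ is at most $4\mathcal K$.*

*(c) If $\mathcal K<\infty$, $|\Psi(x^*)|\ge1$ and $\delta=\min(1,\operatorname{dist}(x^*,Z))$, then*

$$\|G(x^*)\|\ge\big(\delta\,e^{-1-|x^*|^2}\big)^{4\mathcal K}. \tag{3}$$

The proof uses classical facts on analytic sets and plurisubharmonic (psh) functions [6].

*Proof.* (a) Suppose that $x$ lies on an irreducible component $Y$ of the fibre with $\dim Y>0$. Since $\Psi$ tends to zero at infinity on $Y$, its modulus attains a positive maximum there. Hence $\Psi$ is a non-zero constant on $Y$, and so $Y$ is compact. This is impossible in $\mathbb C^n$.

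(b) Let $\phi:\mathbb C^n\to[-\infty,\infty)$ be continuous and psh, and let it vanish on $\{W\le t\}$ for some $t>0$. We claim that the sum with multiplicities

$$h(w)=\sum_{G(x)=w,\ \Psi(x)\neq0}\phi(x) \tag{4}$$

is psh for $\|w\|<3$.

The set $T\cap\{W\ge t\}$ is compact. By (a) it meets the fibre over a given $w_0$ in finitely many points. These have disjoint neighbourhoods $U_i$, free of zeros of $\Psi$, which $G$ maps onto a small ball $V\ni w_0$ as finite branched coverings. By compactness we may take $V$ so small that $\phi=0$ on the rest of $G^{-1}(V)$. On $V$ the function $h$ is therefore continuous, and it is psh outside the branch locus. That locus is a proper analytic subset and hence removable, which proves the claim.

Take $\phi=\max(W-t,0)$ and $\|w\|<2$. The value $h(w)$ is at most the mean of $h$ over the unit polydisc centred at $w$. The real Jacobian of $G$ is $|\det DG|^2$, so a change of variables bounds this mean by $\mathcal K$. Letting $t\to0$ gives

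$$\sum_{G(x)=w,\ \Psi(x)\ne0}W(x)\le\mathcal K\qquad(\|w\|<2). \tag{5}$$

Since $W\ge1/4$ on $Z$, (b) follows.

(c) Put $w^*=G(x^*)$ and $\eta=\|w^*\|$. We may assume $0<\eta<1$. We construct a function $\phi$ with a logarithmic pole at $x^*$. Let

$$\theta(r)=\log2r+\tfrac12-2r^2\quad(r\le\tfrac12),\qquad\theta(r)=0\quad(r\ge\tfrac12),$$

so that $\min(0,\log 2r)\le\theta(r)\le0$. With $e_0=(1,0,\dots,0)\in\mathbb C^{n+1}$, set

$$\chi(\zeta)=2\max(|\zeta|^2-\tfrac19,\,0)+\theta(|\zeta-e_0|).$$

This function is clearly psh where $r=|\zeta-e_0|>1/2$. Where $|\zeta|>1/3$ it differs from $2r^2+\theta(r)$ by a pluriharmonic function, and $2r^2+\theta(r)$ is convex and increasing in $\log r$. These two open sets cover $\mathbb C^{n+1}$, so $\chi$ is psh. Define

$$E(x)=\frac{\Psi(x)}{\Psi(x^*)}\,(1,\ x-x^*),\qquad\phi=\chi\circ E.$$

We have $|E|^2\le2(1+|x^*|^2)W$. Thus $\phi$ vanishes where $W$ is small, and $\phi\le4(1+|x^*|^2)W$. By (4) and (5), the function

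$$u(\tau)=h\big((1-\tau/\eta)w^*\big)$$

is subharmonic for $|\tau|<1$ and is at most $M=4(1+|x^*|^2)\mathcal K$.

Let $\mu$ be the multiplicity of $x^*$ in its fibre, and consider the $\mu$ preimages $x$ near $x^*$ of a point $w$ near $w^*$. Each coordinate of $x-x^*$ is a root of a monic polynomial of degree $\mu$ whose other coefficients are holomorphic in $w$ and vanish at $w^*$. Hence $|x-x^*|=O(\|w-w^*\|^{1/\mu})$, and $u(\tau)\le\log|\tau|+O(1)$ as $\tau\to0$. So $u-\log|\tau|$ extends subharmonically to $\tau=0$, and by the maximum principle it is at most $M$. At $\tau=\eta$ we obtain

$$h(0)\le M+\log\eta.$$

On the other hand, a root $x$ contributes a negative term to $h(0)$ only if $|E(x)-e_0|<1/2$. Then $|\Psi(x)/\Psi(x^*)|>1/2$, so $x\in Z$ and $2|E(x)-e_0|\ge|x-x^*|\ge\delta$. Each such term is at least $\log\delta$, so (b) gives $h(0)\ge4\mathcal K\log\delta$. The two estimates together give (3). ∎

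For the systems that describe periodic orbits, a weight can be made from the nonlinearity itself.

**Theorem 1.** *Let $g$ be a transcendental entire function, $A$ a complex $n\times n$ matrix, $b\in\mathbb C^n$, and*

$$G_j(x)=g(x_j)-(Ax)_j-b_j,\qquad j=1,\dots,n. \tag{6}$$

*(a) All roots of $G$ are isolated.*

*(b) Suppose that $g$ has finite order, and that each row and column of $A$ has at most $d$ non-zero entries, of modulus at most $L$. For every $R>0$ there is a set $Z$ of roots, of total multiplicity at most $C^n$, such that*

$$\|G(x)\|\ge\big(\tfrac12\min(1,\operatorname{dist}(x,Z))\big)^{C^n}\qquad\text{for }\|x\|\le R. \tag{7}$$

*In particular $Z$ contains all roots with $\|x\|\le R$. The constant $C$ depends only on $g,d,L,R$.*

*Proof.* In (a) we take $d=n$, any admissible $L$, and $R$ arbitrary. Let $g_R=\max_{|z|\le R}|g(z)|$. We may assume $\|b\|\le g_R+dLR+1$, since otherwise $\|G\|\ge1$ for $\|x\|\le R$.

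On $T$ we have $\langle g(x_j)\rangle\le C\prod_{i:A_{ji}\ne0}\langle x_i\rangle$. Multiplying over $j$ gives

$$\prod_j\langle g(x_j)\rangle\le C^n\prod_j\langle x_j\rangle^d\qquad(x\in T). \tag{8}$$

By Picard's theorem, $g$ takes some value $a$ with $|a|>g_R$ infinitely often. Choose distinct points $a_1,\dots,a_m$ where $g=a$, and put

$$\psi(z)=\lambda\,\frac{g(z)-a}{(z-a_1)\cdots(z-a_m)},\qquad\Psi(x)=\prod_j\psi(x_j).$$

The function $\psi$ is entire and has no zero in $|z|\le R$. We choose $\lambda$ so that $|\psi|\ge1$ there. On the whole plane $|\psi(z)|\le C\langle g(z)\rangle\langle z\rangle^{-m}$, so

$$W(x)\le C^n\prod_j\langle g(x_j)\rangle^2\langle x_j\rangle^{2-2m}.$$

By (8), $\Psi$ is a weight when $m>d+1$. Part (a) of the Proposition now gives (a).

A determinant is at most the product of the $\ell^1$ norms of its rows, so $|\det DG|\le C^n\prod_j\langle g'(x_j)\rangle$. Using the sixth power of (8), we find on $T$

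$$W|\det DG|^2\le C^n\prod_j\frac{\langle g'(x_j)\rangle^2}{\langle g(x_j)\rangle^4}\,\langle x_j\rangle^{6d+2-2m}. \tag{9}$$

For $g$ of finite order, the Ahlfors–Shimizu theorem [7, Ch. 1] gives

$$\int_{|z|<r}\frac{|g'|^2}{(1+|g|^2)^2}\,dV=O(r^\beta)$$

for some $\beta\ge2$. Fix $m$ with $2m>6d+2+\beta$. Each factor in (9) is then integrable over $\mathbb C$, so $\mathcal K\le C^n$. Finally $|x|^2\le nR^2$, so (3) gives (7) with the exponent $8\mathcal K(1+nR^2)\le C^n$. ∎

The orbits of period $p$ of a transcendental Hénon map $(z,w)\mapsto(g(z)-\delta w,z)$ solve the cyclic system $g(x_j)=x_{j+1}+\delta x_{j-1}$, which has the form (6). Hence *the points of period $p$ form a discrete set for every $p$ and every transcendental entire $g$*. In [8, §3.1] this is proved for $p\le2$, and for all $p$ when $g$ has order less than $1/2$. The general case is left open there.

## 2. The exhaustive bisection method

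The characteristic bisection method [9, 1] refines a polyhedron whose vertices show all combinations of signs. It can miss a root when one of the sign regions is thin. Interval methods [10–12] certify non-degenerate orbits, and they give a complete list when an exhaustive search terminates. Other methods reach individual orbits of very high period [13]. We know of no earlier bound on the work needed to locate all orbits of the maps of Section 3.

Our method combines Weyl's exclusion of squares with polynomial approximation on small cells, in the spirit of Yomdin [14]. The new ingredient is (7), which fixes in advance the accuracy required and the number of squares that can survive.

We work with the area preserving map

$$H(u,v)=(v,\ g(v)-u). \tag{10}$$

We assume that $g$ is transcendental entire of finite order and real on the real axis. We also assume that in the strip $|\operatorname{Im}v|\le1$ the derivative $g'$ is bounded, and that $g(v)$ can be computed there with error $2^{-\ell}$ in time polynomial in $\ell+|v|$. There are two cases.

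- **Plane.** We fix $R$ and let $X(R)$ be the set of $z\in\mathbb R^2$ with $\|H^j(z)\|\le R$ for $0\le j\le p$.
- **Torus.** The difference $g(v+1)-g(v)$ is an integer constant and $H$ acts modulo $\mathbb Z^2$. Here $X(R)$ is the whole torus, for every $R$.

A point of period $p$ means a fixed point of $H^p$. Distances in phase space are taken in the maximum norm. We put

$$\gamma_p=\min\Big\{\tfrac12,\ \min_{z\in X(R+1)}\max\big(\operatorname{dist}(H^p(z),z),\ |2-\operatorname{tr}DH^p(z)|\big)\Big\}.$$

Since $\det(DH^p-\mathrm{Id})=2-\operatorname{tr}DH^p$, we have $\gamma_p>0$ exactly when all points of period $p$ in $X(R+1)$ are non-degenerate.

**Theorem 2.** *For given $g$ and $R$ there are constants $C,\alpha$ and an algorithm with the following properties. Given $p$ and $0<\epsilon\le1/2$, it uses at most $C^p(\log_21/\epsilon)^\alpha$ bit operations. It returns at most $C^p$ disjoint connected unions of squares in $X(R+1)$, called clusters, each of diameter at most $\epsilon$.*

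*(a) Every point of period $p$ in $X(R)$ is interior to a cluster. Every cluster is within $\epsilon$ of a real or complex point of period $p$.*

*(b) No point of period $p$ lies on the boundary of a cluster, and the TD of $H^p-\mathrm{Id}$ on each cluster is computed exactly.*

*(c) If $\gamma_p>0$, repeated runs stop after at most $C^p(\log_21/\gamma_p)^\alpha$ operations, without prior knowledge of $\gamma_p$. They certify that each cluster has either TD $\pm1$ and exactly one point of period $p$, or TD $0$ and none.*

*Proof.* **Cells.** Let $\Lambda\ge2$ be a power of two that is a Lipschitz constant for $H$ on $\{\|\operatorname{Im}z\|\le1\}$. Divide the phase space into closed square cells of side $\rho=\Lambda^{-p}/64$. For a cell with centre $q$, let $B_q$ be the complex bidisc $\|z-q\|\le2\rho$. By induction, $\|H^j(z)-H^j(q)\|\le1/32$ on $B_q$ for $j\le p$.

On the plane we examine the cells with $\|q\|\le R+1$. We compute $\max_{j\le p}\|H^j(q)\|$ with error at most $1/8$, and keep the cell if the result is at most $R+1/2$. Kept cells lie in $X(R+1)$, and every cell within distance $\rho$ of $X(R)$ is kept. We set $F_q=H^p-\mathrm{Id}$.

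On the torus we keep all cells and iterate (10) without reduction modulo 1. We set $F_q=H^p-\mathrm{Id}-\nu_q$, where $\nu_q\in\mathbb Z^2$ is found by rounding so that $\|F_q(q)\|\le3/4$. Then $F_q$ is holomorphic on $B_q$ and $\|F_q\|\le13/16$ there. Its zeros are therefore exactly the points of period $p$ in $B_q$.

In both cases

$$z\in B_q\cap B_{q'},\quad\|F_q(z)\|\le\tfrac18\quad\Longrightarrow\quad F_{q'}(z)=F_q(z), \tag{11}$$

because the difference is an integer vector of norm less than 1. The discontinuity curves met in [1] thus do not arise.

**Accuracy.** Orbits of period $p$ correspond to the roots of

$$G_j(x)=g(x_j)-x_{j-1}-x_{j+1}-b_j,\qquad j\in\mathbb Z/p. \tag{12}$$

On the plane $b=0$. On the torus we reduce the $x_j$ to $[-\frac12,\frac12]$, and $b$ is an integer vector.

Let $z=(x_0,x_1)\in X(R+1)$ and $H^j(z)=(x_j,x_{j+1})$. Put $x^*=(x_1,\dots,x_p)$, reduced in the torus case. It satisfies (12) apart from the errors $x_0-x_p$ and $x_{p+1}-x_1$, taken modulo 1 on the torus, in the first and last equations. So, for a suitable $b$,

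$$\|G(x^*)\|\le2\operatorname{dist}(H^p(z),z). \tag{13}$$

The entries of $b$ are bounded independently of $p$, so at most $C^p$ vectors $b$ occur. Apply Theorem 1(b) to each, with radius $R+1$. Let the integer $N\le C^p$ bound both the exponent in (7) and the total size of the sets $Z$. The constant here is fixed by $g$ and $R$ and is built into the algorithm.

Let $\sigma$ be the largest power of two not exceeding $\min(\epsilon,\rho/2)/(16N)$, and put

$$\eta=2^{-\ell}=\tfrac18(\sigma/4)^N,\qquad\text{so that}\quad\ell\le C^p\log_2(1/\epsilon).$$

If $\operatorname{dist}(H^p(z),z)\le3\eta$, then (7) and (13) place $x^*$ within $\sigma/2$ of some $\xi\in Z$. Hence $z$ is within $\sigma$ of the periodic point $(\xi_p,\xi_1)$. We have shown:

> (∗) There are at most $N$ complex points of period $p$ such that every $z\in X(R+1)$ with $\operatorname{dist}(H^p(z),z)\le3\eta$ is within $\sigma$ of one of them.

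**Polynomials.** In the variable $(z-q)/\rho$, the non-constant Taylor coefficients of $F_q$ of bidegree $(i,j)$ have norm at most $2^{-i-j}$. Interpolation at pairs of $D$-th roots of unity reduces the exponents modulo $D$. Its error for $\|z-q\|\le\rho$ is therefore at most $2^{4-D}$. We take $D=\ell+5$ and round the coefficients. This gives a pair $P_q$ of real polynomials with rational coefficients such that

$$\|F_q-P_q\|\le\eta\qquad\text{for }\|z-q\|\le\rho.$$

The computation needs $D^2$ evaluations of $H^p$ with $O(\ell+p)$ digits.

**Bisection.** We say that a dyadic subsquare of a kept cell *survives* if it contains a point with $\|P_q\|\le2\eta$. This is a system of four polynomial inequalities in two real variables. Its solvability is decidable in time polynomial in the degrees and the bit lengths [15, Ch. 11]. We start from the kept cells and repeatedly divide each survivor into four, until the side is $\sigma$.

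A square containing a point of period $p$ always survives. Conversely, every survivor contains a point with $\|F_q\|\le3\eta$. A ball of radius $\sigma$ meets at most 16 squares of any one level, so by (∗) at most $16N$ squares survive at each level.

The clusters are the connected components of the union of the final survivors. Their diameters are at most $16N\sigma\le\min(\epsilon,\rho/2)$. We discard any cluster that touches a cell which was not kept. Such a cluster cannot meet $X(R)$. Together with (∗), this proves (a).

**Degrees.** Let $Q$ be a cluster and $q$ the centre of a cell that it meets. Then $Q$ lies in $\|z-q\|\le\rho$. Each boundary point of $Q$ belongs to a non-surviving square of some kept cell $q'$, so $\|F_{q'}\|>\eta$ there. By (11), $\|F_q\|>\eta\ge\|F_q-P_q\|$ on the boundary of $Q$. The linear homotopy shows that $F_q$ and $P_q$ have the same TD on $Q$.

The TD of $P_q$ is its winding number along the boundary edges. It is obtained exactly, in polynomial time, from the signs of Sturm sequences [15, 16]. This proves (b).

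There are at most $C^p$ cells and $O(N\log(1/\sigma))$ further squares and edges. Each costs a polynomial in $\ell$ and $C^p$, which gives the stated running time.

**Separation.** By Cauchy's estimates, some $\Gamma$ with $1\le\Gamma\le C^p$ bounds both the norm and the Lipschitz constant of $DF_q$ for $\|z-q\|\le\rho$. At one vertex $z_Q$ of each cluster we compute $|\det DF_q|$ with error at most $\Gamma^2\epsilon$. We accept the cluster if the result exceeds $3\Gamma^2\epsilon$. In that case

$$\|DF_q(z_Q)^{-1}DF_q(z)-\mathrm{Id}\|\le\frac{2\Gamma^2\epsilon}{|\det DF_q(z_Q)|}<1$$

on the convex hull of $Q$. So $F_q$ is injective there, with non-vanishing Jacobian, and the TD decides between one zero and none.

Every cluster contains a point with $\|F_q\|\le3\eta\le\epsilon$. If $8\Gamma^2\epsilon<\gamma_p$, then $|\det DF_q|\ge\gamma_p$ at that point. The determinant has Lipschitz constant at most $4\Gamma^2$, so the cluster is accepted. We run the algorithm with $\epsilon=2^{-1},2^{-2},2^{-4},2^{-8},\dots$ until all clusters are accepted. This proves (c). ∎

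## 3. Applications

The two maps studied in [1] are the standard map (SM) on the torus,

$$x'=x+y-\frac k{2\pi}\sin2\pi x,\qquad y'=y-\frac k{2\pi}\sin2\pi x\pmod1,$$

and the beam–beam map (BM) on the plane,

$$x'=cx+s\,(y+1-e^{-x^2}),\qquad y'=-sx+c\,(y+1-e^{-x^2}),$$

where $c=\cos2\pi\omega$ and $s=\sin2\pi\omega$. We assume $k\ne0$ and $s\ne0$. At the excluded values the maps have whole curves of periodic points.

The substitutions $(u,v)=(x-y,x)$ for the SM and $(u,v)=(cx-sy,x)$ for the BM give the form (10), with

$$g(v)=2v-\frac k{2\pi}\sin2\pi v\qquad\text{and}\qquad g(v)=2cv+s(1-e^{-v^2})$$

respectively. We suppose that the binary digits of $k$ or $\omega$ are supplied on request. All hypotheses of Section 2 then hold.

An exponential bound on the number of periodic points cannot be taken for granted. Artin and Mazur proved one for a dense set of maps [17], and Kaloshin and Hunt proved the bound $\exp(Cp^{1+\delta})$, for any $\delta>0$, for prevalent diffeomorphisms [18]. Neither result applies to a prescribed map. Arbitrarily fast growth occurs among real analytic area preserving maps [19], and in typical smooth families [20]. For every smooth map of a compact manifold, an exponential bound holds for the orbits whose Lyapunov exponents stay away from zero [21, 22]. This leaves out the elliptic, degenerate and weakly hyperbolic orbits, all of which are counted below.

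**Theorem 3.** *Let $N_p(k)$ be the number of points of period $p$ of the SM.*

*(a) For every $k\ne0$ we have $N_p(k)\le C(k)^p$, and the algorithm of Theorem 2 encloses all these points.*

*(b) There is an absolute constant $C_0$ with $N_p(k)\le(C_0|k|)^p$ for $|k|\ge1$. For $|k|\ge10\pi$ we also have $N_p(k)\ge(|k|/\pi)^p$.*

*(c) For all but countably many $k$, and every $p$, the algorithm separates all points of period $p$ and computes $N_p(k)$ exactly. For almost every $k$ it does so in $e^{O(p\log p)}$ bit operations.*

*Proof.* (a) The points of period $p$ correspond to the roots in $[-\frac12,\frac12)^p$ of

$$G_j(x;k)=2x_j-x_{j-1}-x_{j+1}-\frac k{2\pi}\sin2\pi x_j-b_j, \tag{14}$$

with integers $|b_j|\le2+|k|/2\pi$. There are at most $(5+|k|/\pi)^p$ such vectors $b$, and Theorem 1 applies to each.

(b) Multiplying (14) by $-2\pi/k$ gives the form (6) with $g(z)=\sin2\pi z$. For $|k|\ge1$ we may take $d=3$ and $L=4\pi$. The constant of Theorem 1 is then absolute, and the upper bound follows.

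The lower bound is the familiar anti-integrable construction [23]. Consider the $2^p$ cubes whose sides are $[-\frac14,\frac14]$ or $[\frac14,\frac34]$. On them $|2x_j-x_{j-1}-x_{j+1}|\le2$. If all $|b_j|<|k|/2\pi-2$, each $G_j$ has strictly opposite signs on the two faces normal to the $x_j$ axis. The Poincaré–Miranda theorem gives an interior root. Different pairs of a cube and a vector $b$ give different periodic points. Hence $N_p(k)\ge2^p(|k|/\pi-5)^p\ge(|k|/\pi)^p$.

(c) Let $J=\det D_xG$. Hill's formula [24] states that

$$J(x)=\operatorname{tr}\left[\begin{pmatrix}0&1\\-1&g'(x_p)\end{pmatrix}\cdots\begin{pmatrix}0&1\\-1&g'(x_1)\end{pmatrix}\right]-2. \tag{15}$$

Fix an integer $\kappa\ge1$. It suffices to treat $1/\kappa\le|k|\le\kappa$, and constants may now depend on $\kappa$. The vectors $b$ in (13) satisfy $\|b\|\le\kappa+3$. For each of them we regard $k$ as a further complex unknown and apply the Proposition to

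$$\mathcal G(x,k)=\big(G(x;k),\,J(x;k)\big):\mathbb C^{p+1}\to\mathbb C^{p+1}.$$

Put $r=1+\|x\|$. On $T=\{\|\mathcal G\|\le3\}$, equation (14) gives $|k\sin2\pi x_j|\le Cr$. If $|k|/r$ were large enough, then $|k\cos2\pi x_j|\ge8$ for all $j$. The matrix $D_xG$ differs from $\operatorname{diag}(-k\cos2\pi x_j)$ by a matrix of Euclidean operator norm at most 4. All its singular values would then be at least 4, contradicting $|J|\le3$. So on $T$

$$|k|,\quad|k\sin2\pi x_j|,\quad|k\cos2\pi x_j|,\quad|k|e^{2\pi|\operatorname{Im}x_j|}\ \le\ Cr. \tag{16}$$

Let $M_j$ be the principal minor of $D_xG$ with row and column $j$ deleted. Then $|M_j|\le(Cr)^{p-1}$, and

$$\partial_{x_j}J=2\pi k\sin(2\pi x_j)M_j,\qquad k\,\partial_kJ=-\sum_jk\cos(2\pi x_j)M_j.$$

Multiplying the last column of $D\mathcal G$ by $k$ and estimating by rows gives $|k\det D\mathcal G|\le(Cr)^{2p}$ on $T$.

We choose

$$\Psi(x,k)=(\kappa k)^{p+1}\prod_{j=1}^p2\left(\frac{\sin(x_j/m)}{x_j/m}\right)^m,\qquad m=8p.$$

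For real $|x_j|\le1/2$ each factor of the product is at least $2(1-1/(24m))\ge1$. So $|\Psi|\ge1$ at such points when $|k|\ge1/\kappa$. The inequality $|\sin w/w|\le e^{|\operatorname{Im}w|}\min(1,1/|w|)$ and (16) give

$$|\Psi|\le|k|\,(Cr)^p(2m/r)^m\qquad\text{on }T.$$

Hence $\Psi$ is a weight, and $W|\det D\mathcal G|^2\le(Cp)^{16p}r^{2-10p}$ on $T$. The part of $T$ with $r\le t$ has volume at most $(Ct)^{2p+2}$. Summing over dyadic ranges of $r$ yields $\mathcal K\le(Cp)^{16p}$.

Let $S_p$ be the set of $k$-coordinates of the points of all the resulting sets $Z$. It has at most $(Cp)^{16p}$ elements. If $\gamma_p<1/2$, take a point $z$ at which $\gamma_p$ is attained. By (13) and (15), $\|\mathcal G(x^*,k)\|\le2\gamma_p$ for one of the vectors $b$. Inequality (3) then gives

$$2\gamma_p\ge\Big(e^{-1-p-\kappa^2}\min\big(1,\operatorname{dist}(k,S_p)\big)\Big)^{(Cp)^{16p}}.$$

This also holds trivially when $\gamma_p=1/2$. So $\gamma_p>0$ for all $p$ when $k$ is outside the countable set $\bigcup_pS_p$.

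By the Borel–Cantelli lemma, almost every $k$ satisfies $\operatorname{dist}(k,S_p)\ge p^{-2}(1+\#S_p)^{-1}$ for all large $p$. For such $k$ we have $\log(1/\gamma_p)\le e^{O(p\log p)}$. Theorem 2(c) completes the proof. ∎

By (b), the growth rate of the number of all periodic points is $\log|k|+O(1)$ for large $k$. In particular, no method that lists all the points can avoid a cost exponential in $p$.

**Theorem 4.** *For the BM with $s\neq0$, all points of period $p$ are isolated. At most $C(\omega,R)^p$ of them have their orbit in $|x|\le R$, and the algorithm of Theorem 2 encloses all of these. For all but countably many $\omega$, every periodic orbit is non-degenerate, so the algorithm separates and certifies these points for every $p$ and $R$.*

*Proof.* Only the last sentence does not follow directly from Theorems 1 and 2. We use Ax's theorem [25]: if $d\geq1$ and the holomorphic germs $y_1,\dots,y_d$ in one variable are linearly independent over $\mathbb Q$ modulo constants, then $\mathbb C(y_1,\dots,y_d,e^{y_1},\dots,e^{y_d})$ has transcendence degree at least $d+1$ over $\mathbb C$.

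Take $G$ from (12) with $b=0$, and $J=\det D_xG$. By (15), the degenerate orbits of period $p$ form the real analytic set $\{(x,\omega):s\ne0,\ G=0,\ J=0\}$. This set is a countable union of connected analytic manifolds. It is therefore enough to exclude a real analytic arc in it along which $t=e^{2\pi i\omega}$ is not constant.

Along such an arc let $\mathbb F=\mathbb C(x_1,\dots,x_p)$. Let $d$ be the dimension of the $\mathbb Q$-span of the germs $x_j^2$ modulo constants. Then $\mathbb F$ has transcendence degree at most $d$. The equations

$$s\,e^{-x_j^2}=2cx_j+s-x_{j-1}-x_{j+1}$$

show that all $e^{-x_j^2}$ lie in $\mathbb F(t)$. Hence $\mathbb F(t)$ has transcendence degree at least $d+1$: by Ax's theorem if $d\ge1$, and because $t$ is not constant if $d=0$. So $t$ is transcendental over $\mathbb F$.

The same equations give

$$g'(x_j)=t\,(1+2x_j^2-ix_j)+t^{-1}(1+2x_j^2+ix_j)-2x_j(x_{j-1}+x_{j+1}).$$

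Thus $J$ is a Laurent polynomial in $t$ over $\mathbb F$, and its coefficient of $t^p$ is $\prod_j(1+2x_j^2-ix_j)$. This is non-zero because the $x_j$ are real on the arc. So $J$ does not vanish identically there, a contradiction. ∎

## 4. Synopsis

A degree integral with a decaying holomorphic weight bounds the number of roots of a system, and also the distance from an approximate root to a true one. It needs neither simple roots nor a boundary that avoids them. For the standard map, and for the beam–beam map in a bounded region, it gives at most $C^p$ points of period $p$ at every non-trivial parameter. Khovanskii's theorem gives $2^{O(p^2)}$ for the non-degenerate ones.

The resulting bisection method removes the three difficulties reported in [1]. Thin sign regions cannot hide an orbit, because a square is rejected only when it provably contains none. Discontinuity curves do not appear, because each cell has its own holomorphic lift. Roots near a boundary do no harm, because the method constructs its own boundaries, at a cost polynomial in $\log(1/\epsilon)$.

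The results are theoretical. The constants are large, and we report no computations. At the countably many exceptional parameters all orbits are still enclosed, but a cluster of degree zero may remain undecided. We do not know whether the time $e^{O(p\log p)}$ for exact enumeration can be lowered to $C^p$.
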